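# A Short Completeness Proof for Tableaux over Generalized Nested Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stoltenow, König, Schneider, Corradini, Lambers and Orejas gave two tableau calculi for nested conditions over a category and proved them sound and complete. The difficult step, that a fair open branch describes a model, was obtained by coinduction combined with four up-to techniques. We replace it by a short argument on a least counterexample. The argument covers both calculi at once, with the original rules, semantics and fairness constraints, and uses neither fixpoints nor up-to techniques. We also recover the theorems on model finding and on witnesses for infinite models, the latter without any assumption on sections.

## 1 Introduction

Nested conditions describe graphs by trees of morphisms and have the expressive power of first-order logic [4, 9]. Bruggink et al. [1] extended them to categories with representative squares. For graphs, Pennemann [8] designed proof rules, and Lambers and Orejas [6] proved a tableau method based on these rules complete. Model generation [10] and non-injective morphisms [7] were treated later.

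Stoltenow et al. [11] lifted the method to the categorical level, where it has since served as a basis for work on verification [5]. They give a *restricted* calculus for categories whose sections are isos and a *general* calculus without this assumption. Their main result is that both are sound and complete. We know of no other proof at this level of generality.

Their proof presents satisfaction as a greatest fixpoint and shows that four up-to functions are compatible with the fixpoint function. It then follows a universal quantifier along a branch, records the resulting chain of shifts, and undoes that chain by a diagram chase. This last part is carried out for each calculus, and a third time for witnesses.

The present paper contributes the following:

- We identify models that differ only in how a finite prefix is factored. Infinite models then obey the same satisfaction clauses as single arrows (Section 2).
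- We prove that fair branches yield models by ranking the possible failures with pairs of natural numbers and showing that no failure has least rank (Theorem 8). Each step involves at most one representative square, so no chain of shifts is built or undone.
- We derive soundness and completeness of both calculi (Theorem 10), model finding (Theorem 11) and the correctness of witnesses (Theorem 14).

Several ingredients come from earlier work. The calculi, the semantics and fairness are those of [11]. So is the observation that a match can be pushed through representative squares until it becomes a right inverse. Successors along saturated branches already appear in [6], and the shift lemma for single arrows is from [1]. Induction on formula depth over a saturated branch is the classical method of Hintikka's lemma (see [3]). Our contribution is an arrangement of these ideas that makes the coinductive machinery and the diagram chases unnecessary.

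The only result quoted for soundness and completeness is König's lemma: an infinite, finitely branching tree has an infinite branch.

## 2 Preliminaries

### 2.1 Categories and Conditions

Fix a category, and write $f;g$ for "first $f$, then $g$". If $f;r=\mathrm{id}$, then $f$ is a *section* and $r$ is a *right inverse* of $f$.

**Definition 1 (Conditions).** A *condition* over an object $X$ is a finite expression of one of the forms

$$\bigwedge_{i\in I}\forall f_i.\mathcal A_i\quad(\textit{universal})\qquad\qquad \bigvee_{i\in I}\exists f_i.\mathcal A_i\quad(\textit{existential}),$$

where $f_i\colon X\to X_i$ and $\mathcal A_i$ is a condition over $X_i$. The conjuncts or disjuncts are its *children*, and the $\mathcal A_i$ are their *bodies*. The empty conjunction is $\mathrm{true}$ and the empty disjunction is $\mathrm{false}$.

The *depth* $|\mathcal A|$ is $0$ if $\mathcal A$ has no children, and $1+\max_i|\mathcal A_i|$ otherwise. For universal conditions, $\wedge$ joins the two lists of children. A condition is *alternating* if universal and existential levels alternate. This can always be arranged by inserting $\forall\,\mathrm{id}$ or $\exists\,\mathrm{id}$.

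**Definition 2 (Satisfaction).** Let $\bar a=(a_1,a_2,\dots)$ be an infinite sequence of composable arrows starting at $X$. A *match* of $f\colon X\to Y$ in $\bar a$ is a sequence $(g,a_{n+1},a_{n+2},\dots)$ with $n\ge0$ and $f;g=a_1;\dots;a_n$. An empty composite is an identity.

- $\bar a\models\bigwedge_i\forall f_i.\mathcal A_i$ if, for every $i$, every match of $f_i$ in $\bar a$ satisfies $\mathcal A_i$.
- $\bar a\models\bigvee_i\exists f_i.\mathcal A_i$ if, for some $i$, some match of $f_i$ in $\bar a$ satisfies $\mathcal A_i$.

A sequence satisfying $\mathcal A$ is a *model* of $\mathcal A$, and $\mathcal A$ is *satisfiable* if it has one. Finite sequences, including single arrows, are padded with identities.

### 2.2 Sequences as Arrows

Two sequences $\bar a,\bar b$ are *equivalent* if there are $k,\ell\ge0$ with

$$a_1;\dots;a_k=b_1;\dots;b_\ell\qquad\text{and}\qquad a_{k+i}=b_{\ell+i}\ \text{ for all } i\ge1 .$$

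The indices $k,\ell$ may be increased together, so this is an equivalence relation. We write $[a_1,a_2,\dots]$ for the class of $\bar a$ and use $w,x,y,z$ for classes. Arrows act on classes by

$$c;[a_1,a_2,\dots]=[c,a_1,a_2,\dots].$$

This is well defined, and it satisfies $\mathrm{id};x=x$ and $(c;d);x=c;(d;x)$.

**Lemma 3 (Matches are factorizations).** *Let $x$ be the class of $\bar a$.*

1. *The solutions $y$ of $f;y=x$ are exactly the classes of the matches of $f$ in $\bar a$. For a given $y$, the index $n$ of the match may be any sufficiently large number.*
2. *Satisfaction depends only on the class of a sequence, and*

$$\begin{aligned}
x\models\textstyle\bigwedge_i\forall f_i.\mathcal A_i&\iff y\models\mathcal A_i\text{ for all }i,y\text{ with }f_i;y=x,\\
x\models\textstyle\bigvee_i\exists f_i.\mathcal A_i&\iff y\models\mathcal A_i\text{ for some }i,y\text{ with }f_i;y=x.
\end{aligned}$$

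*Proof.* The class of a match solves the equation by the definition of equivalence. Conversely, let $f;[b_1,b_2,\dots]=x$. For every sufficiently large $n$ there is $\ell$ such that $f;b_1;\dots;b_\ell=a_1;\dots;a_n$ and the remaining tails agree. Take $g=b_1;\dots;b_\ell$.

Item 2 follows by structural induction. Once satisfaction of the bodies depends only on classes, item 1 turns Definition 2 into the displayed clauses, whose right-hand sides depend only on $x$. ∎

### 2.3 Representative Squares and Shift

As in [1, 11], for each pair $f,c$ of arrows with a common domain we are given a finite set $\kappa(f,c)$ of pairs $(\alpha,\beta)$ with $f;\alpha=c;\beta$. These squares are *representative*: whenever $f;g=c;d$, there are $(\alpha,\beta)\in\kappa(f,c)$ and an arrow $\gamma$ with

$$\alpha;\gamma=g\qquad\text{and}\qquad\beta;\gamma=d .$$

We call this *factoring* the square $f;g=c;d$. We also adopt the convention of [11] that $\kappa(f,c)=\{(f^{-1};c,\ \mathrm{id})\}$ when $f$ is an iso.

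**Definition 4 (Shift).** For a condition over $X$ and an arrow $c\colon X\to Y$, put

$$\Big(\bigwedge_i\forall f_i.\mathcal A_i\Big)_{\downarrow c}=\bigwedge_i\ \bigwedge_{(\alpha,\beta)\in\kappa(f_i,c)}\forall\beta.(\mathcal A_i)_{\downarrow\alpha},$$

and likewise with $\bigvee$ and $\exists$.

Shifting preserves alternation and never increases depth.

**Lemma 5 (Meaning of shift).** *$x\models\mathcal A_{\downarrow c}$ if and only if $c;x\models\mathcal A$.*

*Proof.* We first show that the solutions $y$ of $f;y=c;x$ are exactly the classes $\alpha;z$ with $(\alpha,\beta)\in\kappa(f,c)$ and $\beta;z=x$. Each such class is a solution, since $f;\alpha=c;\beta$.

Conversely, let $y$ be a solution and $x=[a_1,a_2,\dots]$. By Lemma 3 we have $y=[g,a_{n+1},\dots]$ with $f;g=c;(a_1;\dots;a_n)$ for some $n$. Factor this square and take $z=[\gamma,a_{n+1},\dots]$.

The lemma now follows from Lemma 3 by structural induction, since for each body $\mathcal A_i$ we have $z\models(\mathcal A_i)_{\downarrow\alpha}$ iff $\alpha;z\models\mathcal A_i$. ∎

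## 3 Satisfiability Checking

### 3.1 Tableau Calculi

A *candidate* of a universal condition is a pair $(\forall f.\mathcal A,\ r)$ consisting of a child and a right inverse $r$ of $f$. The universal rules of the two calculi both act on a candidate, and we state them together.

**Definition 6 (Tableau rules).** A *tableau* for an alternating condition is a possibly infinite tree with that condition at the root, grown at its leaves by the following rules.

- An existential leaf $\bigvee_i\exists f_i.\mathcal A_i$ receives, for every $i$, an edge labelled $f_i$ to $\mathcal A_i$.
- At a universal leaf $\mathcal C$, one candidate $(\forall f.\mathcal A,\ r)$ is *pulled forward*. Take $u,\mathcal E,\mathcal K$ from a row of the table below and write $\mathcal E=\bigvee_j\exists h_j.\mathcal H_j$. The leaf receives the single edge

$$\mathcal C\ \xrightarrow{\ u\ }\ \bigvee_j\exists h_j.\big(\mathcal H_j\wedge\mathcal K_{\downarrow u;h_j}\big).$$

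| | $u$ | $\mathcal E$ | $\mathcal K$ |
|---|---|---|---|
| iso rule (only if $f$ is an iso) | $f$ | $\mathcal A$ | $\mathcal C$ with the chosen child deleted |
| section rule | $\mathrm{id}$ | $\mathcal A_{\downarrow r}$ | $\mathcal C$ |

A *branch* is a maximal path from the root. It is *closed* if it ends in $\mathrm{false}$, and *open* otherwise. A tableau is *fully expanded* if every leaf is $\mathrm{false}$ or a universal condition without candidates.

The restricted calculus [11, §3] assumes that all sections are isos and uses the iso rule. The general calculus [11, §5] uses the section rule. Unless stated otherwise, we allow any mixture of the two rules.

For both rules, $u$ is an iso, $|\mathcal E|\le|\mathcal A|$, and

$$z\models\mathcal E\iff r;u;z\models\mathcal A.\tag{1}$$

For the iso rule this holds because $r;u=\mathrm{id}$. For the section rule it is Lemma 5.

A *round* consists of two consecutive edges leading from a universal node $\mathcal C$ to the next universal node $\mathcal C'=\mathcal H_j\wedge\mathcal K_{\downarrow c}$. Here $c=u;h_j$ is the *label* of the round.

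**Definition 7 (Successors and fairness).** Consider a round from $\mathcal C$ to $\mathcal C'$ with label $c$, and a candidate $(\forall f.\mathcal A,\ r)$ whose child belongs to $\mathcal K$. Its *successors* are the candidates $(\forall\beta.\mathcal A_{\downarrow\alpha},\ r')$ of $\mathcal C'$ with

$$(\alpha,\beta)\in\kappa(f,c)\qquad\text{and}\qquad\alpha;r'=r;c .$$

A candidate is *served* on a path if it, or one of its iterated successors, is pulled forward there. A branch is *fair* if all candidates of its universal nodes are served on it. A tableau is fair if all its infinite branches are.

This is the fairness constraint of the general calculus. In the restricted calculus a candidate is just a child $\forall f.\mathcal A$ with $f$ an iso. Its shift is the single child $\forall\,\mathrm{id}.\mathcal A_{\downarrow f^{-1};c}$, which is its successor. So the definition agrees with [11] in that case too.

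In any round, every candidate other than the one pulled forward has a successor. Its child belongs to $\mathcal K$, because an iso has only one right inverse, and a successor is obtained by factoring $f;(r;c)=c;\mathrm{id}$. Consequently, a branch ending in a universal condition without candidates is automatically fair.

### 3.2 Fair Branches and Models

Suppose that a universal child fails along a branch. The offending match involves only finitely many labels, so after finitely many rounds it has become a candidate. Fairness pulls it forward, and this exposes a failure of smaller depth.

**Theorem 8 (Fair branches yield models).** *Let $\mathcal A_0\xrightarrow{b_1}\mathcal A_1\xrightarrow{b_2}\cdots$ be a branch that is infinite and fair, or that ends in a universal condition without candidates. Then $[b_{i+1},b_{i+2},\dots]\models\mathcal A_i$ for every node $\mathcal A_i$.*

*Proof.* An existential node $\mathcal A_i$ has the child $\exists b_{i+1}.\mathcal A_{i+1}$, so it suffices to treat the universal nodes $\mathcal C_0,\mathcal C_1,\dots$ of the branch. Let $x_k$ be the class of the sequence of edge labels after $\mathcal C_k$, and let $c_{k+1}$ be the label of the round leaving $\mathcal C_k$. Then $x_k=c_{k+1};x_{k+1}$. Beyond the leaf of a finite branch, put $c_k=\mathrm{id}$ and $x_k=[\mathrm{id}]$.

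By Lemma 3, if $x_k$ fails to satisfy a child $\forall f.\mathcal A$ of $\mathcal C_k$, then there are $n\ge0$ and $g$ with

$$f;g=c_{k+1};\dots;c_{k+n}\qquad\text{and}\qquad g;x_{k+n}\not\models\mathcal A .$$

Call this a *violation* at $k$ of *rank* $(|\mathcal A|,n)$. Suppose that violations exist, and fix one whose rank $(d,n)$ is lexicographically least over all $k$. Its node $\mathcal C_k$ is not the leaf, since there $f;g=\mathrm{id}$ would give a candidate.

**(a) If a candidate $(\forall e.\mathcal B,\ r)$ with $|\mathcal B|\le d$ is pulled forward at a node $\mathcal C_\ell$, then $r;x_\ell\models\mathcal B$.**

Use the notation of Definition 6 for this step, and let $j$ be the disjunct taken by the branch. The children of $\mathcal H_j$ are children of $\mathcal C_{\ell+1}$, and their bodies have depth less than $d$. By minimality they have no violations, so $x_{\ell+1}\models\mathcal H_j$. Hence $h_j;x_{\ell+1}\models\mathcal E$, and (1) gives $r;x_\ell=r;u;h_j;x_{\ell+1}\models\mathcal B$.

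**(b) We have $n=0$.**

The round leaving $\mathcal C_k$ does not delete $\forall f.\mathcal A$. Otherwise $f$ would be an iso, and (a) would give $g;x_{k+n}=f^{-1};x_k\models\mathcal A$.

If $n>0$, factor the square $f;g=c_{k+1};(c_{k+2};\dots;c_{k+n})$. We obtain a child $\forall\beta.\mathcal A_{\downarrow\alpha}$ of $\mathcal C_{k+1}$ and an arrow $\gamma$ with

$$\beta;\gamma=c_{k+2};\dots;c_{k+n}\qquad\text{and}\qquad\alpha;\gamma=g .$$

By Lemma 5, $\gamma;x_{k+n}\not\models\mathcal A_{\downarrow\alpha}$. This is a violation at $k+1$ of rank at most $(d,n-1)$, contrary to minimality.

**(c) Fairness gives a contradiction.**

Call a candidate $(\forall e.\mathcal B,\ r)$ of $\mathcal C_\ell$ *bad* if $|\mathcal B|\le d$ and $r;x_\ell\not\models\mathcal B$. By (b), $(\forall f.\mathcal A,\ g)$ is a bad candidate of $\mathcal C_k$. Every successor $(\forall\beta.\mathcal B_{\downarrow\alpha},\ r')$ of a bad candidate is bad, by Lemma 5 and the equation

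$$\alpha;r';x_{\ell+1}=r;c_{\ell+1};x_{\ell+1}=r;x_\ell .$$

Since the branch is fair, some bad candidate is pulled forward. This contradicts (a). ∎

### 3.3 Soundness and Completeness

For soundness we show that a model of the root can be followed down the tableau.

**Lemma 9 (Following a model).** *If $x$ satisfies an inner node $\mathcal N$, then there are an edge $\mathcal N\xrightarrow{b}\mathcal N'$ and a class $z$ with $x=b;z$ and $z\models\mathcal N'$.*

*Proof.* For existential $\mathcal N$ this is Lemma 3. For universal $\mathcal N$, use the notation of Definition 6 and put $z=u^{-1};x$. Since $f;r;x=x$, we have $r;x\models\mathcal A$, so $z\models\mathcal E$ by (1). Thus $z=h_j;w$ with $w\models\mathcal H_j$ for some $j$. Moreover $u;h_j;w=x\models\mathcal K$, so $w\models\mathcal K_{\downarrow u;h_j}$ by Lemma 5. Hence $z$ satisfies the next node. ∎

**Theorem 10 (Soundness and completeness).** *Let $\mathcal A$ be an alternating condition.*

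1. *If some tableau for $\mathcal A$ has only closed branches, then $\mathcal A$ is unsatisfiable.*
2. *If $\mathcal A$ is unsatisfiable, then every fair, fully expanded tableau for $\mathcal A$ is finite and has only closed branches.*
3. *A fair, fully expanded tableau for $\mathcal A$ exists in the restricted calculus. It exists in the general calculus if every section has finitely many right inverses.*

*Proof.* (1) By Lemma 9, a model of $\mathcal A$ yields a branch all of whose nodes are satisfiable. This branch is not closed.

(2) Every open branch meets the hypothesis of Theorem 8 and would give a model. So all branches are closed, hence finite, and the tableau is finite by König's lemma.

(3) We use the queue strategy of [11]. In both cases each node has finitely many candidates. Along each branch, keep the candidates of the current universal node in a list, and pull forward the first. After the round, replace each of the other entries by a successor, keep only the first copy of a repeated entry, and append the remaining candidates of the new node. Every entry advances in every round, so it is eventually served. ∎

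### 3.4 Model Finding

In this subsection we use the restricted calculus. An arrow $m$ is *finitely decomposable* if, whenever $m_0=m$ and $m_i=b_{i+1};m_{i+1}$ for all $i\ge0$, only finitely many $b_i$ are non-isos.

We need the well-foundedness of the multiset order [2]. It says that in a finite multiset of natural numbers one cannot go on forever replacing an element by finitely many smaller ones.

**Theorem 11 (Finding models).** *Let $m$ be finitely decomposable with $[m]\models\mathcal A$. Every fully expanded tableau for $\mathcal A$ has a finite open branch, with labels $b_1,\dots,b_n$ and leaf $\mathcal R$, such that $m=b_1;\dots;b_n;m'$ for some $m'$ with $[m']\models\mathcal R$. Moreover, $[b_1,\dots,b_n]\models\mathcal A$.*

*Proof.* By Lemma 3, $[m]=b;z$ implies $z=[m']$ for an arrow $m'$ with $m=b;m'$. Iterating Lemma 9 therefore gives a branch and arrows $m_0=m$, $m_i=b_{i+1};m_{i+1}$ such that $[m_i]$ satisfies the $i$-th node.

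Suppose that this branch is infinite. Then from some point on all labels are isos. To each universal node assign the multiset of depths $|\mathcal B|$ of its children $\forall f.\mathcal B$ with $f$ an iso. A round whose label $c$ is an iso has the following effect:

- The child pulled forward is replaced by finitely many children whose bodies have smaller depth.
- Every other child with an iso is replaced by one child whose body has no greater depth.
- A child with a non-iso $f$ produces no child with an iso. Indeed, if $f;\alpha=c;\beta$ with $\beta$ an iso, then $f$ is a section and hence an iso.

So the multiset decreases forever, which is impossible. The branch is thus finite. Its leaf is satisfiable, hence universal and without candidates, and Theorem 8 gives the last claim. ∎

The satisfiability check of [11] builds a fair tableau, eventually extending every extendable leaf. It answers *unsat* once all branches are closed. If it reaches a universal leaf without candidates, it returns the labels of that branch. Theorems 8, 10 and 11 immediately give its behaviour.

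**Corollary 12 (Outcomes of the check).** *The check answers unsat exactly for the unsatisfiable conditions. Any sequence it returns is a model, and it returns one whenever a finitely decomposable model exists. So it can run forever only on satisfiable conditions without a finitely decomposable model. If all arrows are finitely decomposable, it runs forever exactly on these.*

The proviso in the last sentence holds for finite graphs with injective morphisms. It is not stated in [11], but Example 16 shows that it cannot simply be omitted.

## 4 Witnesses for Infinite Models

An infinite model can sometimes be certified by a finite path that returns to its first condition, up to a shift and an isomorphism [11, §4]. We again allow both rules and make no assumption on sections.

**Definition 13 (Isomorphism of conditions).** Let $\mathcal A$ and $\mathcal B$ be conditions over $X$ and $Y$, both universal or both existential, and let $h\colon Y\to X$ be an iso. A child $Qf.\mathcal A'$ of $\mathcal A$ *corresponds* to a child $Qg.\mathcal B'$ of $\mathcal B$ if there is an iso $h'$ with $h;f=g;h'$ and, recursively, $\mathcal A'\cong_{h'}\mathcal B'$. We write $\mathcal A\cong_h\mathcal B$ if every child of either condition corresponds to a child of the other.

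In this situation, structural induction gives

$$|\mathcal A|=|\mathcal B|\qquad\text{and}\qquad y\models\mathcal A\iff h;y\models\mathcal B.\tag{2}$$

For the second part, note that $z\mapsto h';z$ maps the solutions of $f;z=y$ bijectively onto the solutions of $g;w=h;y$.

**Theorem 14 (Correctness of witnesses).** *Let $\mathcal C\xrightarrow{b_1}\cdots\xrightarrow{b_t}\mathcal D$ be a path in a tableau such that $\mathcal C$ is universal and every candidate of $\mathcal C$ is served on the path. If $\mathcal C\cong_\iota\mathcal D_{\downarrow m}$ for some arrow $m$ and iso $\iota$, then the periodic sequence $(b_1,\dots,b_t,\ m;\iota)^\omega$ is a model of $\mathcal C$.*

*Proof.* The condition $\mathcal D$ is universal. Repeat the path forever, joining each copy of $\mathcal D$ to the next copy of $\mathcal C$ by a *link* labelled $m;\iota$. Define $\mathcal C_k$, $c_k$, $x_k$ and violations as in the proof of Theorem 8, counting each link as a round.

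We claim that a violation $(\forall f.\mathcal A,g,n)$ at a copy $\mathcal C_k$ of $\mathcal D$ yields a violation at $k+1$ whose body has depth at most $|\mathcal A|$ and whose rank has second component $\max(n-1,0)$.

If $n=0$, first replace $g$ by $g;m;\iota$ and $n$ by $1$. Then $f;g=m;(\iota;e)$, where $e=c_{k+2};\dots;c_{k+n}$. Factor this square, so that $\alpha;\gamma=g$ and $\beta;\gamma=\iota;e$. The child $\forall\beta.\mathcal A_{\downarrow\alpha}$ of $\mathcal D_{\downarrow m}$ corresponds to a child $\forall f'.\mathcal A'$ of $\mathcal C$, say with $\iota;f'=\beta;h$ and $\mathcal A'\cong_h\mathcal A_{\downarrow\alpha}$. Put $g'=h^{-1};\gamma$. Then $f';g'=e$. By (2) and Lemma 5, $|\mathcal A'|\le|\mathcal A|$ and $g';x_{k+n}\not\models\mathcal A'$. This proves the claim.

Now take a violation of least rank. Step (a) of Theorem 8 is unchanged, and the claim supplies step (b) at links. So there is a bad candidate. By (a), bad candidates are never pulled forward. They therefore have bad successors in ordinary rounds, as in (c), and the claim carries them across links. Hence some copy of $\mathcal C$ has a bad candidate. That candidate is served, which contradicts (a). ∎

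## 5 Conclusion

Completeness of both calculi follows from the shift lemma and a descent on two numbers: the depth of a failing body and the number of rounds spanned by its match. The descent works because shifting never increases depth, however much it may enlarge a condition. The assumption that sections are isos serves only to make the iso rule sufficient and to find finitely decomposable models.

The argument does rely on conditions being finite. For conditions with recursion, depth would no longer be available as a measure, and the coinductive viewpoint of [11] may then be the better starting point.

## A Additional Material for §3 (Satisfiability Checking)

Nothing above depends on this appendix.

**The post-fixpoint formulation.** In [11], the theorems on fair branches are stated through an intermediate inclusion. We show that the proof of Theorem 8 also gives that inclusion.

For a branch as in Theorem 8, let $P$ consist of the pairs $((b_{i+1},b_{i+2},\dots),\mathcal A_i)$. Let $P^*$, written $u(P)$ in [11], be its closure under four operations:

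- replacing a sequence by an equivalent one;
- deleting conjuncts at any level of a condition;
- passing from $(y,\mathcal A_{\downarrow c})$ to $(c;y,\ \mathcal A)$;
- passing from $(y,\mathcal A)$ to $(h;y,\ \mathcal B)$ when $\mathcal A\cong_h\mathcal B$.

For a relation $R$, let $s(R)$ be defined by the clauses of Definition 2, with satisfaction of the bodies replaced by membership in $R$.

**Proposition 15.** $P\subseteq s(P^*)$.

*Proof.* Write $y\Vdash\mathcal A$ for membership in $P^*$, which depends only on the class $y$. For an existential node, the next edge supplies the required match. For universal nodes, it suffices by Lemma 3(1) to exclude violations defined with $\Vdash$ in place of $\models$.

Steps (b) and (c) use Lemma 5 only in the direction from $y\models\mathcal A_{\downarrow\alpha}$ to $\alpha;y\models\mathcal A$, and this holds for $\Vdash$ by definition. For step (a), $P$ pairs $h_j;x_{\ell+1}$ with the existential node following $\mathcal C_\ell$. Deleting conjuncts gives $h_j;x_{\ell+1}\Vdash\mathcal E$. For the iso rule this already says $r;x_\ell\Vdash\mathcal B$. For the section rule, undoing the shift by $r$ gives the same conclusion. ∎

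**The proviso in Corollary 12.** The check can terminate with a model that is not finitely decomposable.

**Example 16.** View the ordered set $\{0<1<2<\dots<\infty\}$ as a category, with maxima as representative squares. All its sections are identities. Let $f\colon0\to\infty$. On the condition $\exists f.\mathrm{true}$, the check returns $f$ after one step. This is the only arrow satisfying the condition, and the chain $0\to1\to2\to\cdots$ shows that it is not finitely decomposable.
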